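\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sumh}{\sideset{}{^h}\sum_{f}}
\newcommand{\sumn}{\sideset{}{^n}\sum_{f}}

\begin{document}
\title[Complex twists at the central point]{Complex twists of automorphic $L$-functions and their derivatives at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a primitive Dirichlet character $\chi$ that is not real, and let $f$ run over the primitive forms of weight $2$ and large prime level. We show that $L(f.\chi,\frac12)\ne0$ for more than half of the forms, that $L'(f.\chi,\frac12)\neq0$ for more than $8/9$ of them, and that the $k$-th derivative vanishes for a proportion $O(5^{-k})$. The previous bounds were $0.3411$, $0.7553$ and $O(k^{-2})$. We also lower the bound for the average analytic rank from $1.0656$ to $0.6293$.
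\end{abstract}

\maketitle

\section{Introduction}

In a natural family of $L$-functions, almost every member should vanish at the central point to the least order that its functional equation allows. For modular forms of weight $2$, the Birch and Swinnerton-Dyer conjecture turns this into a statement about ranks of abelian varieties. Mollified moments confirm the prediction for a positive proportion of many families. We are concerned with the size of this proportion for twists by a complex character.

Let $q$ be prime, and let $S_2^*(q)$ be the set of primitive cusp forms of weight $2$ for $\Gamma_0(q)$, with normalised Hecke eigenvalues $\lambda_f(n)$. Let $\chi$ be a primitive character modulo $D$, with $q\nmid D$, and put $L(f.\chi,s)=\sum_{n}\chi(n)\lambda_f(n)n^{-s}$ and $\hat q=\sqrt qD/2\pi$. The function $\Lambda(f.\chi,s)=\hat q^s\Gamma(s+\frac12)L(f.\chi,s)$ is entire, and
\begin{equation}\label{root}
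\Lambda(f.\chi,s)=\eps_{f.\chi}\Lambda(f.\overline\chi,1-s),\qquad \eps_{f.\chi}=\eps_f\,\chi(-q)\frac{\tau(\chi)}{\tau(\overline\chi)},\qquad\eps_f=\pm1.
\end{equation}
We write $r_{f.\chi}$ for its order of vanishing at $s=\frac12$, and set
\[
p_{k,\chi}=\liminf_{q\to\infty}\frac{|\{f\in S_2^*(q):L^{(k)}(f.\chi,\frac12)\neq0\}|}{|S_2^*(q)|}.
\]

Duke \cite{Du} found $\gg q(\log q)^{-2}$ non-zero central values. For trivial $\chi$, positive proportions were obtained in \cite{V,KM,IS,KMV}. Iwaniec and Sarnak \cite{IS} reached half of the even forms, and they related any further progress to Landau--Siegel zeros. In the same family, Heath-Brown and Michel \cite{HM} showed that large analytic ranks are exponentially rare.

Suppose now that $\chi$ is nonquadratic, by which we mean that $\chi^2$ is not principal. Michel and VanderKam \cite{MV2} studied the simultaneous non-vanishing of such twists. The best proportions known to us are those of Bui \cite{B}, namely
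\[
p_{0,\chi}\geq0.3411,\quad p_{1,\chi}\geq0.7553,\quad p_{2,\chi}\geq0.9085,\quad p_{3,\chi}\geq0.9643
\]
and $p_{k,\chi}\geq1-1/(16k^2)+O(k^{-4})$. He deduced that the average of $r_{f.\chi}$ is at most $1.0656+o(1)$. For the much larger family attached to $\Gamma_1(q)$, in odd weight at least $5$, Zhou \cite{Z} has recently obtained the harmonic proportion $1/2$.

\begin{theorem}\label{T1}
Let $\chi$ be fixed, primitive and nonquadratic. For every $\eps>0$,
\[
p_{k,\chi}\geq1-O_{\chi,\eps}\Big(\big(\tfrac{16}{81}+\eps\big)^k\Big).
\]
Moreover, there is an absolute constant $c>0$ such that
\[
p_{0,\chi}\geq\tfrac12+c,\qquad p_{1,\chi}\geq\tfrac89+c,\qquad p_{2,\chi}\geq0.9519,\qquad p_{3,\chi}\geq0.9817.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\chi$ be as above, and let $\mathcal P_j$ be the Legendre polynomials. For every $k\geq0$,
\[
\limsup_{q\to\infty}\frac{|\{f\in S_2^*(q):r_{f.\chi}>k\}|}{|S_2^*(q)|}\leq\bigg(1+\sum_{j=0}^k(2j+1)\int_1^2\mathcal P_j(x)^2dx\bigg)^{-1}.
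\]
The first values of the right hand side are $\frac12,\frac19,\frac2{125},\frac2{1135}$. For all large primes $q$,
\[
\frac1{|S_2^*(q)|}\sum_{f\in S_2^*(q)}r_{f.\chi}\leq0.6293.
\]
\end{theorem}

\begin{remark}\label{R1}
\begin{enumerate}
\item Theorem \ref{T1} uses the recent theorem, proved in the preprint \cite{O}, that no Dirichlet $L$-function vanishes in $\re s>7/8$. Without that input our proof gives Theorem \ref{T1} with $c=0$ and with $1/4$ in place of $16/81$. Theorem \ref{T2} does not depend on it.
\item An explicit bound for each $k\geq2$ is given in \eqref{explicit}. Thus the bound of \cite{B} is improved for every $k$.
\item The conjecture is that $p_{k,\chi}=1$, and we do not prove this for any $k$. The constant $c$ is small and has not been computed. The number $16/81=(2/3)^4$ comes from sums slightly longer than $q^{1/3}$, for which we control the fourth moment but not the sixth.
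\end{enumerate}
\end{remark}

\subsection{Notation}
We put $\LL=2\log\hat q$, $u_n=(\log n)/\LL$, $L_f(a)=L(f.\chi,\frac12+a/\LL)$ and $\Gamma_q(a)=\Gamma(1+a/\LL)$. Then \eqref{root} reads
\begin{equation}\label{FE}
F_f(a):=e^a\frac{\Gamma_q(a)}{\Gamma_q(-a)}L_f(a)=\eps_{f.\chi}\overline{L_f(-\bar a)}.
\end{equation}
In particular $L^{(k)}(f.\chi,\frac12)=0$ if and only if $F_f^{(k)}(0)=0$. The harmonic average $\sum^h$ gives $f$ the weight $w_f=1/4\pi(f,f)$, and the natural average $\sum^n$ gives it the weight $1/|S_2^*(q)|$.

A \emph{weight of length $y$} is a smooth function on $[0,\infty)$ that vanishes on $[y,\infty)$. For a function on $[0,\infty)$ or $[0,\infty)^2$, $\|\cdot\|_A$ is the supremum of all its derivatives of order at most $A$. A smooth function $w$ is \emph{$H$-flat}, with scales $X_i$, if it is supported where $x_i\asymp X_i$ and $\prod_i(x_i\partial_i)^{j_i}w\ll_{\mathbf j}H^{\sum j_i}$. The letter $\eps$ denotes a small positive number, not always the same. Implied constants may depend on $\chi$, on $\eps$ and on the polynomial $\Phi$ below. Exponents written $O(1)$ are absolute.

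\section{A real mollifier}

Let $\mu_f$ be the Dirichlet inverse of $\lambda_f$. For $p\neq q$ we have $\mu_f(p)=-\lambda_f(p)$, $\mu_f(p^2)=1$ and $\mu_f(p^j)=0$ for $j\geq3$. For a weight $P$, put
\[
L_f[P]=\sum_n\frac{\chi(n)\lambda_f(n)}{\sqrt n}P(u_n),\qquad M_f[P]=\sum_m\frac{\chi(m)\mu_f(m)}{\sqrt m}P(u_m).
\]

We apply Cauchy's inequality to the real part of $L_f(0)M_f[P]$. By \eqref{FE}, this amounts to using the mollifier $M_f+\overline{\eps_{f.\chi}M_f}$, whose shape is due to Michel and VanderKam \cite{MV}, following Soundararajan \cite{S}. For Dirichlet $L$-functions to a single modulus, the root number in the cross term forces one to shorten this mollifier (see \cite{KMN}). In our family nothing is lost. The cross term involves $L(f.\chi,s)^2$, and its root number $\eps_{f.\chi}^2$ does not depend on $f$.

A mollifier of length $q^{1/2}$ then gives the proportion $1/2$. The work of \v Cech and Matom\"aki \cite{CM} on Dirichlet $L$-functions suggests that further pieces of the same length would not help, so we lengthen the mollifier instead. To bound the rank, we give each derivative its own mollifier. For large $k$ we replace Cauchy's inequality by high moments and a saddle point argument.

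\subsection{Setting up}
Let $\lambda(p)$ be independent random variables with the Sato--Tate distribution, and define $\lambda(n)$ by the Hecke relations. Thus $\E\lambda(m)\lambda(n)=\delta_{m,n}$. Let $\Phi$ be a fixed polynomial in finitely many $\lambda(p)$, and let $\Phi(f)$ be its value at the $\lambda_f(p)$. It will serve to remove the harmonic weight. Define
\begin{align*}
I(a)&=\sumh\Phi(f)L_f(a)M_f[P_1],\\
J(a,b)&=\sumh\Phi(f)L_f(a)M_f[P_1]\,\overline{L_f(\bar b)M_f[\overline{P_2}]},\\
J^*(a,b)&=\sumh\Phi(f)L_f(a)M_f[P_1]\,L_f(b)M_f[P_2].
\end{align*}

\begin{lemma}\label{first}
Let $P_1$ be a fixed weight of length $3/5$. Then $I(a)\to\E\Phi\cdot P_1(0)$ as $q\to\infty$, locally uniformly in $a$.
\end{lemma}

\begin{lemma}\label{second}
There is an absolute constant $\theta\in(\frac12,\frac35)$ with the following properties. For fixed weights $P_1,P_2$ of length $\theta$, locally uniformly in $a$ and $b$,
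\begin{align*}
J(a,b)&\to\E\Phi\cdot\bigg(P_1(0)P_2(0)+\int_0^1e^{-(a+b)u}du\int_0^\theta(P_1'+aP_1)(P_2'+bP_2)\,dv\bigg),\\
J^*(a,b)&\to\E\Phi\cdot P_1(0)P_2(0).
\end{align*}
Also there is an $A$ such that, for $\re a=1$ and all weights $P$ of length $\theta$,
\begin{equation}\label{uniform}
\sumh|L_f(a)M_f[P]|^2\ll|a|^A\|P\|_A^2.
\end{equation}
\end{lemma}

These lemmas are proved in Sections 4--6. For lengths $\theta<\frac12$ the proof is already complete in Section 5, and does not use \cite{O}. Theorem \ref{T1} is deduced in Sections 7 and 8, and Theorem \ref{T2} in Section 9.

\section{Various lemmas}

We use the Hecke relation $\lambda_f(m)\lambda_f(n)=\sum_{d|(m,n),\,q\nmid d}\lambda_f(mn/d^2)$ without comment.

\begin{lemma}[Petersson's formula]\label{Pet}
For $m,n\geq1$,
\[
\sumh\lambda_f(m)\lambda_f(n)=\delta_{m,n}-2\pi\sum_{c\geq1}\frac{S(m,n;cq)}{cq}J_1\Big(\frac{4\pi\sqrt{mn}}{cq}\Big).
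\]
If $m,n\leq q^2$, then by Weil's bound the terms with $c\gg q^{10}$ contribute $O(q^{-3})$.
\end{lemma}

\begin{lemma}\label{LS}
\emph{(i)} We have $\sum^h_f|\sum_{n\leq X}a_n\lambda_f(n)|^2\ll(1+X^{1+\eps}/q)\sum|a_n|^2$.

\emph{(ii)} Let $w_0$ be $1$-flat with scale $C$, and let $\sqrt{XY}\leq Cq$. Then
\begin{multline*}
\sum_{m\leq X}\sum_{n\leq Y}a_mb_n\sum_cw_0(c)\frac{S(m,n;cq)}{cq}J_1\Big(\frac{4\pi\sqrt{mn}}{cq}\Big)\\
\ll(Cq)^\eps\bigg(\frac{\sqrt{XY}}{Cq}\Big(1+\frac Xq\Big)\Big(1+\frac Yq\Big)\sum|a_m|^2\sum|b_n|^2\bigg)^{1/2}.
\end{multline*}
\end{lemma}
\begin{proof}
For (i) see \cite[Theorem 1]{DFI}. Part (ii) follows from \cite[Theorem 9]{DI} with Selberg's eigenvalue bound; see also \cite[Proposition 5.1]{KMV2}.
\end{proof}

\begin{lemma}\label{Mob}
Let $\psi$ be a character modulo $r$, and let $B$ have period $\nu$, with $|B|\leq1$. Then
\[
\sum_{m\leq y}\mu(m)\psi(m)B(m)\ll\nu y^{7/8}(r\nu y)^\eps.
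\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{O}, no Dirichlet $L$-function has a zero in $\re s>7/8$. Littlewood's classical argument then gives $1/L(s,\psi)\ll(r|s|)^\eps$ for $\re s\geq7/8+\eps$, and Perron's formula settles the case $B=1$. In general we split into classes modulo $\nu$, remove the factor $(m,\nu)$, and detect the class by characters.
\end{proof}

Following Drappeau \cite{Dr}, put
\[
\mathfrak u_U(n;r)=\mathbf 1_{n\equiv1\ (r)}-\frac1{\varphi(r)}\sum_{\substack{\psi\ (\mathrm{mod}\ r)\\ \mathrm{cond}\,\psi\leq U}}\psi(n).
\]
We quote the following dispersion estimate of Assing, Blomer and Li \cite[Proposition 4.1]{ABL}. It matters for us that $a_1$ may exceed $x$.

\begin{lemma}\label{ABL}
For every sufficiently small $\eta>0$ there is a $\delta>0$ with the following property. Let $M,N,Q,U\geq1$ and $x=MN$, let $a_1,a_2$ be non-zero integers, and let $(r_0,\nu)=1$. Let $\alpha_m$, $\beta_n$ be supported in $(M,2M]$, $(N,2N]$ and bounded by the tenth power of the divisor function. If
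\[
x^\eta\leq N\leq x^{1/4+\eta},\qquad Q\leq x^{1/2+\delta},\qquad\nu,U,|a_2|\leq x^\delta,\qquad|a_1|\leq x^{1+\delta},
\]
then
\[
\sum_{\substack{Q\leq r\leq2Q,\ (r,a_1a_2)=1\\r\equiv r_0\ (\nu)}}\ \sum_{\substack{m,n\\(n,a_2)=1}}\alpha_m\beta_n\mathfrak u_U(mn\overline{a_1}a_2;r)\ll\nu x^{1+\eps}U^{-1}.
\]
\end{lemma}

\begin{lemma}\label{AFE}
Fix $0<\eta\leq1/100$ and a smooth real function $\omega$ on $\mathbb R$, with $\omega(u)+\omega(1-u)=1$ and $\omega(u)=0$ for $u\geq\frac12+\eta$. For $|a|\leq3\LL^{1/2}$,
\[
\Gamma_q(a)L_f(a)=L_f[e^{-au}\omega_a]+\eps_{f.\chi}e^{-a}\,\overline{L_f[e^{\bar au}\omega_{-\bar a}]}+O(q^{-10}).
\]
Here $\omega_a$ is a weight of length $\frac12+2\eta$, holomorphic in $a$ and independent of $f$. For each $A$ we have $\|\omega_a-\omega\|_A\to0$ uniformly as $q\to\infty$. On $[0,\frac14]$, the function $\omega_a-\Gamma_q(a)$ and each of its derivatives are $O(q^{-1/10})$.
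\end{lemma}
\begin{proof}
The function $\tilde\omega(z)=-z^{-1}\int\omega'(u)e^{zu}du$ has residue $1$ at $0$, and $\tilde\omega(-z)=-e^{-z}\tilde\omega(z)$. Integrate $\tilde\omega(z)\Gamma_q(a+z)L_f(a+z)$ over the lines $\re z=\pm\LL$, and use \eqref{FE} on the left line. This gives the formula exactly, with the weight
\[
\frac1{2\pi i}\int_{(\LL)}\tilde\omega(z)\Gamma_q(a+z)e^{-zu}dz=\int_0^\infty e^{-y}y^{a/\LL}\omega\Big(u-\frac{\log y}{\LL}\Big)dy.
\]
Only $y\geq e^{(u-1/2-\eta)\LL}$ contribute. We may therefore cut the weight off smoothly between $\frac12+\frac32\eta$ and $\frac12+2\eta$. The remaining claims can be read off from the last integral.
\end{proof}

\begin{lemma}\label{saddle}
For every $\xi>0$ there is a $\xi'>0$ with the following property. Let $k\geq1/\xi'$, and let $G$ be holomorphic in $\re z>0.9$ with $|G(z)|\leq(2|z|)^{\xi'k}$. Suppose that $|G(1)|\geq\frac12$ and that $G$ has no zero in $|z-1|<0.1$. Then
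\[
\bigg|\frac{k!}{2\pi ik^k}\int_{(1)}G(z)e^{kz}\frac{dz}{z^{k+1}}\bigg|\geq e^{-\xi k}.
\]
\end{lemma}
\begin{proof}
Consider any sequence of such $G$ and $k$ with $\xi'\to0$. By the Borel--Carath\'eodory theorem, $g=k^{-1}\log(G/G(1))$ tends to $0$ locally uniformly in the disc. Hence $\phi(z)=z-\log z+g(z)$ has a critical point $z_k\to1$, with $\phi(z_k)\to1$ and $\phi''(z_k)\to1$. Move the contour to $z=z_k+it$.

For $|t|\leq0.05$ we eventually have $\re\phi''\geq\frac12$. By Laplace's method this part of the integral is $(i+o(1))G(1)e^{k\phi(z_k)}\sqrt{2\pi/k}$, which has modulus $e^{k+o(k)}$. On the rest of the line $|z|\geq1.001$, and the contribution is $\ll e^{k+o(k)}1.001^{-k}$. Since $k!/k^k=e^{-k+o(k)}$, the whole expression has modulus $e^{o(k)}$.
\end{proof}

\subsection{Mellin transforms and the random model}
We extend each weight smoothly to $\mathbb R$, with support in $[-1,\infty)$ and comparable norms. Then
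\begin{equation}\label{mellin}
\tilde P(z)=\int P(v)e^{zv}dv,\qquad P(u_n)=\frac1{2\pi i}\int_{(\sigma)}\tilde P(z)n^{-z/\LL}dz,
\end{equation}
and $\tilde P(z)\ll_A\|P\|_A(1+|z|)^{-A}$ in fixed vertical strips.

We arrange the main terms as averages of ratios, in the manner of Conrey and Snaith \cite{CS}. For $\chi_1,\dots,\chi_4\in\{\chi,\overline\chi\}$ and $\re z_i>0$, let
\[
x_i=\frac{\chi_i(p)}{p^{1/2+z_i/\LL}},\qquad\mathbb L_i=\prod_p(1-\lambda(p)x_i+x_i^2)^{-1},\qquad\mathcal R(z_1,z_2,z_3,z_4)=\E\Big[\Phi\,\frac{\mathbb L_1\mathbb L_2}{\mathbb L_3\mathbb L_4}\Big],
\]
the expectation being understood as a limit over partial products.

\begin{lemma}\label{ratio}
The function $\mathcal R$ continues holomorphically to the region where $\re z_i>-\LL/8$, $z_1+z_2\neq0$, and $\re(z_i+z_j)>0$ for all $i$ and $j\in\{3,4\}$. Suppose that the $\re z_i$ are bounded, that $|z_1+z_2|\geq1$, and that $\re(z_i+z_j)\geq1$ for $j\in\{3,4\}$. Let $(\chi_1,\dots,\chi_4)$ be one of
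\[
(\chi,\overline\chi,\chi,\overline\chi),\qquad(\chi,\chi,\chi,\chi),\qquad(\overline\chi,\overline\chi,\chi,\chi).
\]
Then $\mathcal R\ll(1+\sum|z_i|)^{O(1)}$. As $q\to\infty$, $\mathcal R$ tends locally uniformly to
\[
\E\Phi\cdot\frac{(z_1+z_4)(z_2+z_3)}{(z_1+z_2)(z_3+z_4)},\qquad\E\Phi,\qquad0,\qquad\text{respectively.}
\]
\end{lemma}
\begin{proof}
At a prime not occurring in $\Phi$, the local expectation is
\[
1+x_1x_2+x_3x_4+x_3^2+x_4^2-(x_1+x_2)(x_3+x_4)+O(\max|x_i|^4).
\]
Hence, with $\zeta_{ij}=L(1+(z_i+z_j)/\LL,\chi_i\chi_j)$,
\[
\mathcal R=\mathcal A(z/\LL)\frac{\zeta_{12}\zeta_{34}\zeta_{33}\zeta_{44}}{\zeta_{13}\zeta_{14}\zeta_{23}\zeta_{24}},
\]
where $\mathcal A$ is independent of $q$, and is holomorphic and bounded for real parts exceeding $-1/8$.

Divide $\zeta_{ij}$ by $\LL$ whenever $\chi_i\chi_j$ is principal. After this normalisation the factors in the numerator, and the reciprocals of those in the denominator, are $\ll|z_i+z_j|^{O(1)}$. Indeed, when $|z_i+z_j|/\LL$ is small this follows from the Laurent expansions and $L(1,\chi^2)\neq0$. Otherwise any power of $\LL$ is absorbed by a power of $|z_i+z_j|$.

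The principal pairs are $12,34,14,23$ in the first case, none in the second, and $13,14,23,24$ in the third. This gives the bound, and it gives the limits up to constants. The constants are found by taking $z_3=z_1$ and $z_4=z_2$, where $\mathcal R=\E\Phi$ in the first two cases.
\end{proof}

\section{Evaluating $I(a)$}

Let $a$ be bounded, and put $V(y)=\frac1{2\pi i}\int_{(2)}e^{s^2}y^{-s}ds/s$. A contour shift (see \cite[Lemma 3.4]{B}) gives
\[
L_f(a)=\sum_n\frac{\chi(n)\lambda_f(n)}{n^{1/2+a/\LL}}V\Big(\frac n{q^{1+\eps}}\Big)+O(q^{-10}).
\]
Multiply by $\lambda_f(\ell)$, where $\ell<q$, and apply Lemma \ref{Pet}. After a dyadic partition, the Kloosterman terms are sums $\sum_n\chi(n)S(n,\ell;cq)g(n)$ with $c\leq q^{10}$. Here $g$ is $q^\eps\sqrt\ell(cq)^{-2}$ times a $q^\eps$-flat function of scale at most $q^{1+2\eps}$.

Expand $\chi$ in additive characters, open the Kloosterman sum, and apply Poisson summation. For each additive character the frequencies are $1/cq$-spaced, so the sum is $\ll q^\eps\sqrt\ell/cq$. Therefore
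\[
\sumh L_f(a)\lambda_f(\ell)=\chi(\ell)\ell^{-1/2-a/\LL}+O(q^{-1/2+\eps}).
\]

Now $\Phi(f)M_f[P_1]$ is a combination of the $\lambda_f(\ell)/\sqrt\ell$ with $\ell\ll q^{3/5}$ and coefficients $O(q^\eps)$. The errors thus total $O(q^{-1/5+\eps})$. By \eqref{mellin} the main terms total
\[
\frac1{2\pi i}\int_{(\sigma)}\tilde P_1(z)\mathcal R(a,\sigma,z,\sigma)dz,
\]
where all $\chi_i=\chi$ and $\sigma$ is a large constant. This identity holds when all real parts exceed $\LL$, by absolute convergence, and it extends by analytic continuation. Lemma \ref{first} follows from Lemma \ref{ratio} and dominated convergence.

\section{Evaluating $J(a,b)$ and $J^*(a,b)$}

\subsection{Reduction to a twisted moment}
We assume that $\re a$ and $\re b$ are bounded and that $|a+b|\geq1$. The moments and their claimed limits are entire, so the last condition is removed by the maximum principle. Each error estimate in Sections 5 and 6 uses finitely many derivatives of the smooth weights. Its implied constant is therefore $\ll(1+|a|+|b|)^A\|P_1\|_A\|P_2\|_A$ for some $A$, and we suppress this factor.

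Put $\alpha=a/\LL$ and $\beta=b/\LL$. Let $(\chi_1,\dots,\chi_4)$ be $(\chi,\overline\chi,\chi,\overline\chi)$ for $J$, and $(\chi,\chi,\chi,\chi)$ for $J^*$. Write the product of $\Phi(f)$ and the two mollifiers, which carry $\chi_3$ and $\chi_4$, as $\sum_\ell y_\ell\lambda_f(\ell)/\sqrt\ell$. Then $y_\ell\ll q^\eps$, and $y_\ell$ is supported on $\ell\ll q^{2\theta}$ with $q\nmid\ell$.

The usual approximate functional equation is
\[
L(f.\chi_1,\tfrac12+\alpha)L(f.\chi_2,\tfrac12+\beta)=\Sigma_f+\Xi\,\Sigma_f',\qquad\Xi=\eps_{f.\chi_1}\eps_{f.\chi_2}e^{-a-b}\frac{\Gamma_q(-a)\Gamma_q(-b)}{\Gamma_q(a)\Gamma_q(b)}.
\]
Here
\begin{gather*}
\Sigma_f=\sum_{q\nmid d}\sum_{n_1,n_2}\frac{\chi_1(dn_1)\chi_2(dn_2)\lambda_f(n_1n_2)}{(dn_1)^{1/2+\alpha}(dn_2)^{1/2+\beta}}W\Big(\frac{d^2n_1n_2}{\hat q^2}\Big),\\
W(y)=\frac1{2\pi i}\int_{(2)}e^{s^2}\Big(1-\frac{4s^2}{(\alpha+\beta)^2}\Big)\frac{\Gamma(1+\alpha+s)\Gamma(1+\beta+s)}{\Gamma(1+\alpha)\Gamma(1+\beta)}y^{-s}\frac{ds}s,
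\end{gather*}
and $\Sigma_f'$ is the same sum formed with $\overline\chi_1,\overline\chi_2,-\alpha,-\beta$. By \eqref{root}, \emph{the factor $\Xi$ is independent of $f$ in both cases}. We treat $\Sigma_f$, and everything applies equally to $\Sigma'_f$. The decay of $W$ allows us to drop the condition $q\nmid d$.

By Lemma \ref{Pet},
\[
\sumh\Sigma_f\lambda_f(\ell)=\mathcal M(\ell)+\mathcal D(\ell)+\mathcal O(\ell)+O(q^{-2}).
\]
The first two terms come from the diagonal, on moving the contour in $W$ to $\re s=-\frac12$. The polynomial factor cancels the possible pole of $L(1+\alpha+\beta+2s,\chi_1\chi_2)$. With $\varsigma(\ell)=\sum_{n_1n_2=\ell}\chi_1(n_1)\chi_2(n_2)n_1^{-\alpha}n_2^{-\beta}$, these terms are
\[
\mathcal M(\ell)=L(1+\alpha+\beta,\chi_1\chi_2)\frac{\varsigma(\ell)}{\sqrt\ell},\qquad\mathcal D(\ell)=\frac{\varsigma(\ell)}{\sqrt\ell}W_1\Big(\frac\ell{\hat q^2}\Big),
\]
where $y^jW_1^{(j)}(y)\ll_jq^\eps y^{1/2}$. The term $\mathcal O(\ell)$ is a linear combination, with coefficients independent of $\ell$ and of total size $O(q^\eps)$, of sums
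\begin{equation}\label{K}
\begin{gathered}
\mathcal K(\ell)=\sum_cw_0(c)\sum_{n_1,n_2}\chi_1(n_1)\chi_2(n_2)S(n_1n_2,\ell;cq)g(n_1,n_2),\\
g(n_1,n_2)=\frac{w(n_1,n_2)}{cq\sqrt{N_1N_2}}J_1\Big(\frac{4\pi\sqrt{n_1n_2\ell}}{cq}\Big).
\end{gathered}
\end{equation}
Here $w_0$ and $w$ are $1$-flat, with scales $C\leq q^{10}$ and $N_1,N_2$, and $N_1N_2\leq q^{1+\eps}$.

\subsection{The main terms}
For large real parts we have $\mathcal M(\ell)=\E[\mathbb L_1\mathbb L_2\lambda(\ell)]$, with $z_1=a$ and $z_2=b$. By \eqref{mellin} and analytic continuation, for a large constant $\sigma$,
\[
\sum_\ell\frac{y_\ell}{\sqrt\ell}\mathcal M(\ell)=\frac1{(2\pi i)^2}\int_{(\sigma)}\int_{(\sigma)}\tilde P_1(z_3)\tilde P_2(z_4)\mathcal R(a,b,z_3,z_4)dz_3dz_4.
\]
By Lemma \ref{ratio}, this term and its counterpart from $\Sigma'_f$ satisfy the bound \eqref{uniform}, and we may pass to the limit under the integral.

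For $J^*$ the two kernels tend to $\E\Phi$ and $0$, which gives $\E\Phi\cdot P_1(0)P_2(0)$. For $J$ we have $\Xi\to e^{-a-b}$, and the second kernel is $\mathcal R(-b,-a,z_3,z_4)$. The combined kernel tends to $\E\Phi$ times
\[
\frac{(a+z_4)(b+z_3)-e^{-a-b}(z_3-a)(z_4-b)}{(a+b)(z_3+z_4)}=1+\frac{1-e^{-a-b}}{a+b}\cdot\frac{(z_3-a)(z_4-b)}{z_3+z_4}.
\]
Writing $1/(z_3+z_4)=\int_0^\infty e^{-(z_3+z_4)v}dv$ and using \eqref{mellin}, we obtain the limit in Lemma \ref{second}.

\subsection{The error terms for $\ell<q$}
Write $\chi_i(n)=\sum_{0\leq h<D}\hat\chi_i(h)e(nh/D)$. Open the Kloosterman sum in \eqref{K} and apply Poisson summation modulo $cq$ in $n_1$ and $n_2$, keeping the factors $e(n_ih_i/D)$ in the smooth weight. For $(x,cq)=1$,
\[
\sum_{n_1,n_2\ (\mathrm{mod}\ cq)}e\Big(\frac{xn_1n_2+j_1n_1+j_2n_2}{cq}\Big)=cq\,e\Big(-\frac{\bar xj_1j_2}{cq}\Big).
\]
Putting $r_i=Dj_i-h_icq$, we obtain for every $\ell$
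\begin{equation}\label{poisson}
\mathcal K(\ell)=\sum_c\frac{w_0(c)}{cq}\sum_{r_1,r_2\in\mathbb Z}B_{cq}(r_1,r_2,\ell)\,\hat g\Big(\frac{r_1}{Dcq},\frac{r_2}{Dcq}\Big).
\end{equation}
Here, for $s\mid cq$,
\[
B_s(r_1,r_2,\ell)=\sum_{h_1,h_2}\hat\chi_1(h_1)\hat\chi_2(h_2)S(0,\ell-j_1j_2;s),
\]
the sum being over those $h_i$ for which $j_i=(r_i+h_icq)/D$ is an integer. Note that
\begin{equation}\label{cong}
D^2(\ell-j_1j_2)\equiv D^2\ell-r_1r_2\pmod{cq}.
\end{equation}
In particular $B_{cq}\ll(D^2\ell-r_1r_2,cq)$.

Let $\ell<q$. Then $g$ is $q^\eps\sqrt\ell(cq)^{-2}$ times a $q^\eps$-flat function. So $\hat g\ll q^\eps N_1N_2\sqrt\ell(cq)^{-2}$, and we may restrict to $|r_i|\leq R_i=q^{2\eps}cq/N_i$. We have $R_i\gg1$ and $R_1R_2\geq cq$. Treating the terms with $r_1r_2=0$ separately, we get
\[
\sum_{|r_i|\leq R_i}(D^2\ell-r_1r_2,cq)\ll q^\eps R_1R_2\,(D^2\ell,c).
\]
Thus $\mathcal K(\ell)\ll\sqrt\ell\,q^{-1+\eps}$, and so
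\begin{equation}\label{short}
\mathcal D(\ell),\ \mathcal K(\ell)\ll q^{-1/2+\eps}\qquad(\ell<q).
\end{equation}
For a length $\theta<\frac12$ the total error is $O(q^{\theta-1/2+\eps})$, and the conclusions of Lemma \ref{second} follow in that range.

\section{Lengthening the mollifier}

\subsection{A determinant equation}

\begin{lemma}\label{det}
There is an absolute $\rho>0$ with the following property. Let $H\geq2$, and let $\nu\geq1$, $t\neq0$ and $h$ be integers of modulus at most $H$. Let $B$ be a function on $\mathbb Z^4$ with period $\nu$ and $|B|\leq1$. Let $w$ be $H$-flat with scales $X_1,X_2,R_1,R_2\gg1$, where $H^{-1}\leq X_i/\sqrt q\leq H$ and $R_1R_2\leq qH$. Then
\[
\sum_{r_1r_2=tm_1m_2+hq}\mu(m_1)\mu(m_2)\,(Bw)(m_1,m_2,r_1,r_2)\ll H^{O(1)}q^{1-\rho}.
\]
\end{lemma}
\begin{proof}
A bound of this shape is trivial once $H$ exceeds a fixed power of $q$. So here, and in \eqref{ap} below, we may assume that $H$ is at most a small absolute power of $q$.

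\emph{The case $h=0$.} The integer $m_1$ is squarefree and divides $r_1r_2$. With $d=(m_1,r_1)$, we have uniquely $m_1=de$, $r_1=dr_1'$ and $r_2=er_2'$, where $(e,dr_1')=1$ and $r_1'r_2'=tm_2$. Fix $m_2,r_1',r_2'$ and the smaller of $d$ and $e$. Sum over the larger by Lemma \ref{Mob} and partial summation. The total is $\ll H^{O(1)}q^\eps X_1^{15/16}X_2$.

\emph{Reduction of the case $h\neq0$.} We claim that it is enough to prove
\begin{equation}\label{ap}
\sum_{r\equiv r_0\ (\nu)}w_0(r)\sum_{tm_1m_2\equiv-hq\ (r)}\ \prod_{i=1}^2\mu(m_i)\psi_i(m_i)w_i(m_i)\ll H^{O(1)}q^{1-\rho'}
\end{equation}
for some absolute $\rho'>0$. Here $\nu,t,h,X_i$ are as in the lemma, $(r_0,\nu)=1$, $th\mid\nu^\infty$, and the $\psi_i$ are characters modulo $\nu$. The functions $w_0,w_1,w_2$ are $H$-flat with scales $R\leq H\sqrt q$, $X_1$, $X_2$.

To see this, let $T$ be a small power of $q$, and assume by symmetry that $R_1\leq R_2$. Each pair $(r_1,r_2)$ occurs in $O(q^\eps)$ solutions. If $R_1R_2\leq q/T$, the sum is therefore $O(q^{1+\eps}/T)$. Otherwise write $r_1=gr$, with $g\mid(\nu th)^\infty$ and $(r,\nu th)=1$. There are $O(q^\eps)$ values of $g$, and those with $g>T$ contribute $O(Hq^{1+\eps}/T)$.

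Fix $g\leq T$, and fix the classes of $r,m_1,m_2$ modulo $\nu'=g\nu|th|$. If $r$ divides $tm_1m_2+hq$, then the quotient is determined modulo $\nu'$. Hence its divisibility by $g$, and the value of $B$, are determined too. Substitute $r_2=(tm_1m_2+hq)/gr$ in $w$. Since $R_1R_2>q/T$, the result is $(HT)^{O(1)}$-flat in $r,m_1,m_2$, and we separate these variables by Mellin inversion.

The numbers $g_i=(m_i,\nu')$ are fixed, and $m_i/g_i$ is coprime to $\nu'$ because $m_i$ is squarefree. Move $g_1g_2$ into $t$, and detect the classes of $m_i/g_i$ by characters modulo $\nu'$. Then \eqref{ap} bounds the original sum by $(HT)^{O(1)}q^{1-\rho'}+Hq^{1+\eps}/T$, which proves the claim.

\emph{Proof of \eqref{ap}.} We have $(r,thq)=1$. Let $U$ be a small absolute power of $q$. Write the indicator of the congruence as $\mathfrak u_U(-m_1m_2t\overline{hq};r)$ plus the contribution of the characters of conductor at most $U$. There are at most $U^2$ of these for each $r$. By Lemma \ref{Mob} they contribute $\ll H^{O(1)}U^2q^{7/8+\eps}$.

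In the remaining sum we apply Vaughan's identity to both variables, with $V=q^{1/100}$. For $m>V$ it reads
\[
\mu(m)=\sum_{\substack{de=m\\d,e>V}}\mu(d)\,(\mu_{>V}*1)(e)-\sum_{\substack{dn=m\\d\leq V^2}}(\mu_{\leq V}*\mu_{\leq V})(d).
\]

Suppose that the first sum is chosen for at least one variable. Split $d$ and $e$ dyadically and separate them by Mellin inversion. The smaller of the two lies between $V$ and $O(H^{1/2}q^{1/4})$. Take it as $n$ in Lemma \ref{ABL}, and group the other factors into $m$. We have $x\asymp X_1X_2$, $a_1=-hq$ and $a_2=t$, and the characters $\psi_i$ enforce $(n,t)=1$. An initial segment of moduli is a union of dyadic ranges, so $w_0$ can be removed by partial summation. The contribution is $\ll H^{O(1)}q^{1+\eps}/U$.

Suppose finally that $m_i=d_in_i$ with $d_i\leq V^2$ for both $i$. Fix $r,d_1,d_2$, and for $(b,r)=1$ put
\[
\Delta(b)=\sum_{n_1n_2\equiv b\ (r)}\psi_1(n_1)\psi_2(n_2)w_1(d_1n_1)w_2(d_2n_2).
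\]
Poisson summation modulo $\nu r$ produces the sums $S(j_1\bar\nu,j_2\bar\nu b;r)$. Those with $j_1j_2=0$ do not depend on $b$. By Weil's bound the others contribute $O(H^{O(1)}r^{1/2}q^\eps)$. Over the reduced classes $b$, the numbers $\mathfrak u_U(b;r)$ have sum $0$, and their absolute values have sum at most $1+U^2$. So this case contributes
\[
\ll H^{O(1)}U^2V^4R^{3/2}q^\eps\ll H^{O(1)}U^2q^{4/5}.
\]
The three estimates give \eqref{ap}.
\end{proof}

\subsection{Deduction of Lemma \ref{second}}
Let $\theta=(1+\delta)/2$ and $H=q^\delta$, where $\delta>0$ is small. We first make the coefficients $y_\ell$ explicit. Let $\Pi$ be the product of the primes occurring in $\Phi$. Each mollifier variable can be written as $b_ie_i^2m_i'$, with $b_i\mid\Pi^2$ and with $e_im_i'$ squarefree and coprime to $\Pi$. Its coefficient is $\mu_f(b_i)\mu(m_i')\lambda_f(m_i')$.

The product $\Phi(f)\mu_f(b_1)\mu_f(b_2)$ is a fixed combination of $\lambda_f(t)$ with $t\mid\Pi^\infty$. The Hecke relation replaces $m_i'$ by $dm_i$, and $\lambda_f(m_1')\lambda_f(m_2')$ by $\lambda_f(m_1m_2)$. The variables $d,e_1,e_2$ carry the factor $1/de_1e_2$. The total error is therefore a combination, with coefficients of total size $O(q^\eps)$, of sums
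\[
\mathcal S=\frac1{\sqrt{X_1X_2}}\sum_{(m_i,E_i)=1}\mu(m_1)\mu(m_2)\chi_3(m_1)\chi_4(m_2)w_1(m_1)w_2(m_2)\,\mathcal E(tm_1m_2).
\]
Here $\mathcal E$ is $\mathcal D$ or $\mathcal K$, $t\ll1$ and $E_i=\Pi de_i$. The function $w_i$ is $1$-flat with scale $X_i$, and $E_iX_i\ll\sqrt{qH}$. We shall show, decreasing $\rho$ if necessary, that
\begin{equation}\label{S}
\mathcal S\ll q^\eps H^{-1/2}+H^{O(1)}q^{-\rho}.
\end{equation}
Lemma \ref{second} follows on taking $\delta$ to be a small absolute constant.

If $X_1X_2\leq q/H$, then \eqref{S} follows from \eqref{short}. Otherwise $X_i\gg\sqrt qH^{-3/2}$ and $E_i\ll H^2$, so the coprimality conditions and the characters have period $H^{O(1)}$. For $\mathcal E=\mathcal D$ we open $\varsigma$, split dyadically, and use Lemma \ref{det} with $h=0$.

Let $\mathcal E=\mathcal K$. If $\sqrt{N_1N_2X_1X_2}\leq CqH^{-2}$, then Lemma \ref{LS}(ii) applied to \eqref{K} gives $\mathcal S\ll q^\eps H^{-1/2}$. In the remaining range $C\ll H^3$ and $N_1N_2\gg qH^{-5}$, and we use \eqref{poisson}. The Bessel function has argument $O(H^{1/2}q^\eps)$, so we may restrict to $|r_i|\leq qH^5/N_i$. There are at most $qH^{O(1)}$ such pairs. On dyadic ranges, $\hat g/(cq\sqrt{X_1X_2})$ is $H^{O(1)}q^{-2}$ times an $H^{O(1)}$-flat function of $m_1,m_2,|r_1|,|r_2|$; when $r_1r_2=0$ the same holds in $m_1,m_2$.

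Since $c<q$, the multiplicativity of Ramanujan sums and \eqref{cong} give
\[
B_{cq}(r_1,r_2,\ell)=B_c(r_1,r_2,\ell)\big(q\mathbf 1_{r_1r_2\equiv D^2\ell\ (q)}-1\big).
\]
Here $B_c\ll c$, and $B_c$ has period $cD$ in each variable. For the term $-1$ we sum over $m_1$ by Lemma \ref{Mob}, and obtain $O(H^{O(1)}q^{-1/16})$. In the other term,
\[
r_1r_2=D^2tm_1m_2+hq\qquad\text{with }|h|\leq H^{O(1)}.
\]
Also $r_1r_2\neq0$, because $q\nmid Dtm_1m_2$. Fix $c$, $h$ and the signs of $r_1,r_2$. Lemma \ref{det} then gives the bound $H^{O(1)}q^{-1}\cdot q^{1-\rho}$. This proves \eqref{S}.

\section{Proof of Theorem \ref{T1}: small $k$}

\subsection{Removing the harmonic weight}
Put $\Omega_f=(w_f|S_2^*(q)|)^{-1}$, so that $\sum^nA_f=\sum^h\Omega_fA_f$.

\begin{lemma}\label{weight}
\emph{(i)} For every $\eps>0$ there is a polynomial $\Phi$, non-negative when all $|\lambda(p)|\leq2$, such that $\limsup_q\sum^h|\Omega_f-\Phi(f)|\leq\eps$.

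\emph{(ii)} If $A_f\ll\LL^2$ and $s>1$, then $\sum^n|A_f|\ll_s(\sum^h|A_f|^s)^{1/s}+o(1)$.
\end{lemma}
\begin{proof}
Let $\Omega_f(x)=\zeta(2)^{-1}\sum_{lm^2\leq x}\lambda_f(l^2)/lm^2$. Kowalski and Michel \cite{KM} (see also \cite[Lemma 9.1]{B}) proved that for each $\xi>0$ there is a $\xi'>0$ with
\[
\sumn A_f=\sumh\Omega_f(q^\xi)A_f+O(q^{-\xi'})
\]
for any bounded $A_f$. Taking suitable signs $A_f=\pm1$ gives $\sum^h|\Omega_f-\Omega_f(q^\xi)|\ll q^{-\xi'}$.

The expectation of $\lambda(l_1^2)\cdots\lambda(l_{2j}^2)$ vanishes unless $l_1\cdots l_{2j}$ is squarefull. So if $2j\xi<1$ and $x\leq q^\xi$, Lemma \ref{LS}(i) gives
\[
\sumh|\Omega_f(q^\xi)-\Omega_f(x)|^{2j}\ll_j\sum_{\substack{l_im_i^2>x\ (i\leq2j)\\l_1\cdots l_{2j}\text{ squarefull}}}\ \prod_{i=1}^{2j}\frac{1}{l_i^{3/4}m_i^2}.
\]
This is the tail of a convergent series. Taking $x=0$ and $j$ large, we get (ii) from H\"older's inequality. For (i), take $j=1$ and $x$ large, and approximate $|\Omega_f(x)|$ uniformly from above by a polynomial in the $\lambda_f(p)$ with $p\leq x$.
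\end{proof}

\subsection{Cauchy's inequality}
Let $P_0,\dots,P_k$ be real weights of length $\theta$, with $P_0(0)=1$. Put $K(u,v)=\sum_iu^iP_i(v)$, and
\[
Z_f=\sum_{i=0}^k(-1)^iL_f^{(i)}(0)M_f[P_i],\qquad\mathcal V(K)=\int_0^1\int_0^\theta(\partial_uK-\partial_vK)^2dv\,du.
\]
We differentiate the limits in Lemmas \ref{first} and \ref{second} at $a=b=0$. Since
\[
(-\partial_a)^i\big(e^{-au}(P'+aP)\big)\big|_{a=0}=(\partial_v-\partial_u)(u^iP),
\]
we obtain
\[
\sumh\Phi Z_f\to\E\Phi,\qquad\sumh\Phi Z_f^2\to\E\Phi,\qquad\sumh\Phi|Z_f|^2\to\E\Phi\cdot(1+\mathcal V(K)).
\]
Take $\Phi$ from Lemma \ref{weight}(i), so that $|\E\Phi-1|\leq\eps$ by Lemma \ref{Pet}. Apply Cauchy's inequality to $\re Z_f$, using $2(\re Z_f)^2=|Z_f|^2+\re Z_f^2$. Letting $\eps\to0$ gives
\begin{equation}\label{CS}
\liminf_{q\to\infty}\ \sumn\mathbf 1_{Z_f\neq0}\geq\frac1{1+\frac12\mathcal V(K)}.
\end{equation}
This remains true if the terms of $Z_f$ are multiplied by factors $1+o(1)$ independent of $f$.

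\subsection{The cases $k=0$ and $k=1$}
If $r_{f.\chi}>k$, then $Z_f=0$ for every choice of the $P_i$. Let $h$ be a real weight of length $\theta$, and put
\begin{gather*}
T(u,v)=h(v)\sum_{j\leq k}(2j+1)\mathcal P_j(1-2u)\mathcal P_j(1+2v),\qquad C_k(v)=\sum_{j\leq k}(2j+1)\mathcal P_j(1+2v)^2,\\
K(u,v)=\int_v^\infty T(u+v-x,x)dx.
\end{gather*}
Then $K$ is a polynomial of degree at most $k$ in $u$, and $\partial_uK-\partial_vK=T$. We have $K(0,0)=\int hC_k$, and the orthogonality of the $\mathcal P_j$ gives $\mathcal V(K)=\int h^2C_k$. Normalise $h$ so that $K(0,0)=1$, and let it approach a constant on $[0,\theta]$. Then $\mathcal V(K)\to1/\int_0^\theta C_k$, and \eqref{CS} yields, for every $k\geq0$,
\begin{equation}\label{rank}
\limsup_{q\to\infty}\ \sumn\mathbf 1_{r_{f.\chi}>k}\leq\bigg(1+\sum_{j=0}^k(2j+1)\int_1^{1+2\theta}\mathcal P_j(x)^2dx\bigg)^{-1}.
\end{equation}

For $k=0$ this gives $p_{0,\chi}\geq2\theta/(1+2\theta)>\frac12$. Next, if $L_f'(0)=0$, then $F_f'(0)=0$ by \eqref{FE}. Since $F_f'(0)=(1+o(1))L_f(0)+L_f'(0)$, it follows that $r_{f.\chi}\geq2$ when $q$ is large. Hence
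\[
p_{1,\chi}\geq1-\frac1{2\theta+(1+2\theta)^3}>\frac89.
\]

\subsection{An explicit bound for $k\geq2$}
Take $Z_f=F_f^{(k)}(0)M_f[P]$ with $P(0)=1$. This corresponds to $K=(1-u)^kP(v)$, for which
\[
\mathcal V(K)=-\frac12+\int_0^\theta\Big(\frac{k^2}{2k-1}P^2+\frac1{2k+1}P'^2\Big)dv.
\]
The same functional is minimised in \cite{MV,BM,B}. Put $\lambda_k=k\sqrt{(2k+1)/(2k-1)}$, and let $P$ approach $\sinh(\lambda_k(\frac12-v))/\sinh(\lambda_k/2)$ on $[0,\frac12]$, extended by zero. Then \eqref{CS} gives
\begin{equation}\label{explicit}
p_{k,\chi}\geq\bigg(\frac34+\frac k{2\sqrt{4k^2-1}}\coth\frac{\lambda_k}2\bigg)^{-1}.
\end{equation}
The expression in brackets is less than $1.0505$ for $k=2$, and less than $1.0186$ for $k=3$. This proves the numerical bounds in Theorem \ref{T1}.

\section{Proof of Theorem \ref{T1}: large $k$}

\subsection{A maximal inequality}
As in the classical zero-density method, we raise each Dirichlet polynomial to the highest power that the large sieve allows. For smooth, compactly supported $K$ on $[0,\infty)^2$, put
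\[
Y_f[K]=\sum_{n,m}\frac{\chi(nm)\lambda_f(n)\mu_f(m)}{\sqrt{nm}}K(u_n,u_m).
\]
Because $\mu_f$ is the inverse of $\lambda_f$,
\begin{equation}\label{inverse}
Y_f[K]=K(0,0)\qquad\text{if $K$ is a function of $u+v$}.
\end{equation}

\begin{lemma}\label{max}
Fix $0<\eta\leq1/100$ and $j\geq1$. There are an integer $A$ and numbers $\mathcal N_j(f),\mathcal N^*(f)\geq0$, with $\sum^h\mathcal N_j^{2j}\ll1$ and $\sum^h(\mathcal N^*)^2\ll1$, such that
\begin{align*}
|Y_f[K]|&\leq\mathcal N_j(f)\|K\|_A&&\text{for all $K$ supported in }u+v\leq(1-\eta/2)/j,\\
|Y_f[K]|&\leq\mathcal N^*(f)\|K\|_A&&\text{for all $K$ supported in }[0,\theta-\eta]^2.
\end{align*}
\end{lemma}
\begin{proof}
Let $Q,P$ have fixed lengths $y,y'$, with $j(y+y')<1$. We claim that for some $A_0$,
\begin{equation}\label{high}
\Big(\sumh|L_f[Q]M_f[P]|^{2j}\Big)^{1/2j}\ll\|Q\|_{A_0}\|P\|_{A_0}.
\end{equation}
By Lemma \ref{LS}(i), applied to the $j$-th power, it is enough to prove this in the random model. Let $\mathbb L(z)$ be the random Euler product formed with $\chi$ and restricted to $p<q$. Let $\re z=\re z'=1$, and let $x,x'$ be the corresponding local parameters. The local factor of $\mathbb L(z)/\mathbb L(z')$ is $1+\lambda(p)(x-x')+O(|x-x'|/\sqrt p)$. Since $\E\lambda(p)=0$,
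\[
\E\Big|\frac{\mathbb L(z)}{\mathbb L(z')}\Big|^{2j}\leq\exp\bigg(O_j\Big(\sum_{p<q}\frac{\min(1,|z-z'|u_p)}p\Big)\bigg)\ll(2+|z-z'|)^{O_j(1)}.
\]
Now \eqref{high} follows from \eqref{mellin} and Minkowski's inequality. It also holds for $j=1$ and $y=y'=\theta$, by \eqref{uniform} and the formula $L_f[Q]=\frac1{2\pi i}\int_{(1)}\tilde Q(a)L_f(a)da$.

By a fixed partition of unity we may suppose that $K$ is supported in $[0,y_0]\times[0,y_0']$, where $y_0<y$ and $y_0'<y'$ for a pair $y,y'$ covered by \eqref{high}. Fix $Q$ and $P$ equal to $1$ on these intervals. Extending $K$ smoothly to $\mathbb R^2$ and using Fourier inversion, we get
\[
|Y_f[K]|\ll\|K\|_A\iint\frac{|L_f[e^{itu}Q]\,M_f[e^{it'v}P]|}{(1+|t|+|t'|)^A}dt\,dt'.
\]
The integral does not depend on $K$. For $A=2A_0+3$ its $2j$-th moment is bounded, by \eqref{high}.
\end{proof}

\subsection{The good forms}
Let $\kappa_0=\log(81/16)$, and fix $1<\kappa<\kappa_0$. We choose, in this order, a small $\eta>0$, a large integer $j_0\geq8/\eta^2$, a large $k$ and a large $q$. Implied constants may depend on $\eta$ and $j_0$, except in the exponents $O(\eta)$.

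Call $f$ \emph{good} if $\mathcal N_j(f)\leq e^{\kappa k/2j}$ for all $j\leq j_0$, and $\mathcal N^*(f)\leq e^{\kappa k/2}$. The other forms have harmonic measure $O(e^{-\kappa k})$. We shall show that $F_f^{(k)}(0)\neq0$ for every good $f$. Lemma \ref{weight}(ii) then gives $1-p_{k,\chi}\ll e^{-\kappa k/s}$ for every $s>1$, which completes the proof of Theorem \ref{T1}.

Let $f$ be good. For $0\leq x\leq1-\eta$ put
\[
j(x)=\min\big(j_0,\lfloor(1-\eta)/x\rfloor\big),\qquad\gamma(x)=\frac\kappa{2j(x)}.
\]
Take a partition of unity in $u+v$, subordinate to the intervals $\big(\frac{1-\eta}{j+1},\frac{1-\eta/2}j\big)$ for $j<j_0$ and the interval $\big[0,\frac{1-\eta/2}{j_0}\big)$. Lemma \ref{max} gives, for $K$ supported in $u+v\leq1-\eta$,
\begin{equation}\label{good}
Y_f[K]\ll\max_{i+i'\leq A}\ \sup_{u,v}\ e^{k\gamma(u+v)}|\partial_u^i\partial_v^{i'}K(u,v)|.
\end{equation}
If $j(x)<j_0$, then $x>(1-\eta)/(j(x)+1)$. As $\kappa/2<0.82$, it follows that
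\begin{align}
\gamma(x)&\leq\max(1/j_0,\,0.85x)&&(x\leq2\eta),\label{g1}\\
\gamma(x)&\leq\tfrac34\kappa x+O(\eta)&&(x\leq\tfrac12(1-\eta)).\label{g2}
\end{align}

Fix a weight $\phi_0$ of length $1$ that equals $1$ on $[0,\frac12]$, and put
\[
L_{(y)}(a)=L_f[e^{-au}\phi_0(u/y)],\qquad M_{(y)}(a)=M_f[e^{-av}\phi_0(v/y)].
\]
Let $y,y'\in\{4/j_0,\eta\}$ and $|z-1|\leq0.1$. The kernel of $L_{(y)}(kz)M_{(y')}(kz)$ agrees with $e^{-kz(u+v)}\phi_0(j_0(u+v)/4)$ for $u+v\leq2/j_0$. By \eqref{inverse}, \eqref{good} and \eqref{g1},
\begin{equation}\label{one}
L_{(y)}(kz)M_{(y')}(kz)=1+O\big(k^Ae^{-k/(10j_0)}\big).
\end{equation}
We write $L_0=L_{(4/j_0)}(k)$ and $M_0=M_{(4/j_0)}(k)$. Lemma \ref{AFE}, Cauchy's formula and \eqref{good} give, as $q\to\infty$,
\begin{equation}\label{split}
F_f^{(k)}(0)M_0=L_f[(1-u)^k\omega]M_0+\eps_{f.\chi}\overline{L_f[u^k\omega]}M_0+o(1).
\end{equation}
We estimate the second term in absolute value, so the conjugation plays no role. From the first weight we remove $(1-u)^k\phi_0(u/\eta)$. We cut what remains of the two weights smoothly into parts supported in $u\leq\frac12-\eta$ and in $|u-\frac12|\leq2\eta$.

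\subsection{The initial terms}
Let $G(z)=L_{(\eta)}(kz)M_0$. Then
\[
L_f[(1-u)^k\phi_0(u/\eta)]M_0=\frac{k!}{2\pi ik^k}\int_{(1)}G(z)e^{kz}\frac{dz}{z^{k+1}}.
\]
By \eqref{one}, $|G(1)|\geq\frac12$ and $G$ has no zero in $|z-1|<0.1$. By \eqref{good} and \eqref{g1}, $G(z)\ll(k|z|)^Ae^{k/j_0}$ for $\re z>0.9$. So $|G(z)|\leq(2|z|)^{2k/j_0}$ there when $k$ is large. If $j_0$ is large enough, Lemma \ref{saddle} shows that the initial terms have modulus at least $e^{-\eta^3k}$.

\subsection{The intermediate terms}
Let $\eta/2\leq u\leq\frac12-\eta$ and $v\leq4/j_0$, so that $v\leq\eta u$. Then $j=j(u+v)$ satisfies $2\leq j\leq2/\eta$, and $u>(1-2\eta)/(j+1)$. Since $2j\log(1+1/j)\geq\kappa_0$ for $j\geq2$,
\[
\log(1-u)+\gamma(u+v)\leq\log\frac{j+2\eta}{j+1}+\frac\kappa{2j}\leq-\frac{\kappa_0-\kappa-4\eta}{2j}\leq-\eta^2.
\]
By \eqref{good}, this part of the first weight contributes $O(k^Ae^{-\eta^2k})$. For the second weight we have $ue^{\gamma(u+v)}\leq\frac12e^{\kappa/4}\leq\frac34$ throughout $0\leq u\leq\frac12-\eta$. Its contribution is $O(k^A(3/4)^k)$.

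\subsection{The central terms}
Each of the two remaining parts is $(\frac12+2\eta)^kQ$, where $Q$ is supported in $|u-\frac12|\leq2\eta$ and $\|Q\|_i\ll_ik^i$. Put $N=L_f[Q]M_0$. From \eqref{good} we get $N\ll k^Ae^{\kappa k/2}$. This is sufficient when $\kappa<\log4$, and it makes no use of $\mathcal N^*$; this justifies Remark \ref{R1}(1). With the longer mollifier we shall prove that
\begin{equation}\label{central}
N\ll e^{(3\kappa/8+O(\eta))k}.
\end{equation}

Fix a weight $\phi_1$ of length $0.4$ that equals $1$ on $[0,0.3]$, and put $b(n)=\lambda_f(n)\phi_1(u_n)$. The sequence
\[
(\lambda_f-b)*(\lambda_f-b)*\mu_f=\lambda_f-2b+b*b*\mu_f
\]
vanishes for $u_n\leq0.6$. Hence $\lambda_f=-b*b*\mu_f$ on the support of $Q$.

Fix weights $P_1,P_2$ with $P_1+P_2=1$ on $[0,\frac12+2\eta]$, where $P_1$ has length $\frac12-\eta$ and $P_2$ is supported in $|v-\frac12|\leq3\eta$. With $\sigma=3\kappa k/4$,
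\begin{equation}\label{HB}
L_f[Q]=-\frac1{2\pi i}\int_{(\sigma)}\tilde Q(a)L_f[e^{-au}\phi_1]^2\big(M_f[e^{-av}P_1]+M_f[e^{-av}P_2]\big)da.
\end{equation}
On this line $\tilde Q(a)\ll_i(k/|a|)^ie^{\sigma/2+O(\eta)k}$ for every $i$. By \eqref{good} and \eqref{g2},
\[
L_f[e^{-au}\phi_1]M_0,\quad L_0M_f[e^{-av}P_1]\ \ll\ |a|^Ae^{O(\eta)k}.
\]
Since $\theta>\frac12$, we may assume that $\frac12+4\eta\leq\theta$. The bound for $\mathcal N^*$ then gives
\[
L_f[Q]M_f[e^{-av}P_2]\ll|a|^Ae^{\kappa k/2-\sigma/2+O(\eta)k}.
\]
Multiply \eqref{HB} by $L_f[Q]M_0^2$. In the term with $P_1$ write $L_f[Q]=NL_0/(L_0M_0)$, and use \eqref{one}. We obtain
\[
|N|^2\ll e^{O(\eta)k}\big(e^{3\kappa k/8}|N|+e^{\kappa k/2}\big),
\]
which implies \eqref{central}.

As $e^{3\kappa_0/8}=(3/2)^{3/2}<1.84$, the central terms contribute $O(0.95^k)$ when $\eta$ is small. For large $k$ the initial terms therefore dominate in \eqref{split}, and $F_f^{(k)}(0)\neq0$. This completes the proof of Theorem \ref{T1}.

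\section{Proof of Theorem \ref{T2}}

The first assertion follows from \eqref{rank}, on letting the length increase to $\frac12$. To sum over $k$ we need a bound that is uniform in $q$. It appears as Proposition 10.1 in \cite{B}, and we give a short proof from Lemma \ref{max} at the end of this section.

\begin{proposition}\label{square}
We have $\sum^nr_{f.\chi}^2\ll1$.
\end{proposition}

By the proposition, for every $k_0\geq1$,
\[
\sumn r_{f.\chi}=\sum_{0\leq k<k_0}\sumn\mathbf 1_{r_{f.\chi}>k}+O(1/k_0).
\]
Put $c_j=(2j+1)\int_1^2\mathcal P_j^2$. Then $c_0=1$, $c_1=7$, $c_2=\frac{107}2$, $c_3=505$ and $c_4>5333$. For $x\geq1$ we have
\[
(j+1)(\mathcal P_{j+1}-x\mathcal P_j)=(x^2-1)\mathcal P_j'\geq0.
\]
Both $x^2$ and $\mathcal P_j^2$ are increasing on $[1,2]$, so Chebyshev's integral inequality gives $c_{j+1}\geq\frac73c_j$. Letting $q\to\infty$ and then $k_0\to\infty$, we conclude that
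\[
\limsup_{q\to\infty}\ \sumn r_{f.\chi}\leq\frac12+\frac19+\frac2{125}+\frac2{1135}+\frac7{4\cdot5333}<0.6293.
\]

\begin{proof}[Proof of Proposition \ref{square}]
Take $\eta=1/100$ in Lemmas \ref{AFE} and \ref{max}. Let $2\leq T\leq\LL^{1/2}$ and $M=M_{(1/4)}(T)$. These lemmas give
\[
L_f(a)M\ll e^{O(T)}(1+\mathcal N_1(f))\qquad(|a|\leq3T).
\]
At $a=T$ we subtract the kernel $\Gamma_q(T)e^{-T(u+v)}\phi_0(4(u+v))$ and use \eqref{inverse}. This gives
\[
L_f(T)M=1+O\big(T^Ae^{-T/8}(1+\mathcal N_1(f))\big).
\]

Choose $T=C\log(2+\mathcal N_1(f))$, with $C$ a large constant. If $T\leq\LL^{1/2}$, then $|L_f(T)M|\geq\frac12$, and Jensen's formula on the disc $|a-T|\leq2T$ gives $r_{f.\chi}\ll T$. Otherwise the standard bound $r_{f.\chi}\ll\LL$ gives $r_{f.\chi}\ll T^2$. In both cases $r_{f.\chi}^4\ll1+\mathcal N_1(f)^2$, so $\sum^hr_{f.\chi}^4\ll1$. The proposition follows from Lemma \ref{weight}(ii) with $s=2$.
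\end{proof}

\end{document}
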